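# The price of averaging null distributions in false discovery rate control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heyse's procedure for discrete tests and the Benjamini–Hochberg (BH) procedure for compound p-values both calibrate with the average null distribution. Neither controls the false discovery rate (FDR). The known finite-sample repairs under independence either need the individual null distributions or divide the level by 1.93. We show that no constant-factor loss is necessary, and we determine the size of the correction that is. For step-down procedures it suffices to shift the critical values by at most one rank, and no smaller fixed shift works. For step-up procedures it suffices to replace $\alpha k$ by $(\sqrt{\alpha k}-1)_+^2$, and a correction of order $\sqrt{\alpha k}$ is necessary. We also show that the excess FDR of the uncorrected step-up procedure vanishes, at optimal rates, when there are many discoveries or when no single test dominates the average.

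## 1. The problem and previous results

Let $p_1,\dots,p_m$ take values in $[0,1]$, let $H_0$ index the true nulls, and put $F_i(t)=P(p_i\le t)$. Throughout, **the null $p_i$ are mutually independent and independent of the vector of non-null $p_i$**. The non-null values are otherwise arbitrary. We do not assume $F_i(t)\le t$. The level is $\alpha\in(0,1)$.

Given thresholds $0\le\tau_1\le\dots\le\tau_m\le1$, let $C(k)=\#\{i:p_i\le\tau_k\}$. The step-up and step-down procedures use, respectively,
$$R=\max\{k:C(k)\ge k\},\qquad R=\max\{k:C(j)\ge j\text{ for all }j\le k\},$$
with $\max\emptyset=0$. Each rejects the $R$ hypotheses with $p_i\le\tau_R$, and none if $R=0$. If $V$ of these are true nulls, then $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=E\,\mathrm{FDP}$.

We say that the thresholds have **budget** $(s_k)$ if
$$\mu_k:=\sum_{i\in H_0}F_i(\tau_k)\le s_k\qquad(1\le k\le m).$$
There are two standard ways to meet a budget.

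- **Discrete or heterogeneous tests.** If the null distribution functions have known upper bounds $F_i^0$, let $\tau_k$ be the largest support point $t$ (including 0) with $\sum_{i=1}^mF_i^0(t)\le s_k$. Step-up with $s_k=\alpha k$ is Heyse's procedure [9].
- **Compound p-values** [1, 12]. These satisfy $\sum_{i\in H_0}F_i(t)\le mt$ for all $t$, so one takes $\tau_k=s_k/m$. Step-up with $s_k=\alpha k$ is BH [3]. Pooled permutation, Monte Carlo and group-invariance p-values from independent units fit this setting after conditioning [2, 11].

The basic question is how close to $\alpha k$ the budget can be while guaranteeing $\mathrm{FDR}\le\alpha$. The following was known.

1. Heyse's procedure can exceed its level [4, 8].
2. Döhler, Durand and Roquain [5], building on [16], restore control by replacing $F_i^0(\tau_k)$ with $F_i^0(\tau_k)/(1-F_i^0(\tau_m))$ for step-up, or with $F_i^0(\tau_k)/(1-F_i^0(\tau_k))$ for step-down. They also give versions that adapt to the number of true nulls. All of these need the individual $F_i^0$, and the denominators need not tend to 1 as $m$ or $k$ grows.
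3. For compound p-values, Armstrong [1] proved finite-sample control with a loss of order $\log m$, under any dependence. He also proved asymptotic control by BH under law-of-large-numbers conditions.
4. Barber and Samworth [2] proved that BH on independent compound p-values has $\mathrm{FDR}\le1.93\alpha$, and gave an example with $\mathrm{FDR}\ge\frac76\alpha$. Under the global null they placed the worst case between $\alpha+\alpha^2/4$ and $\alpha+2\alpha^2$.

Accordingly, the recent work [11] offers two ways to make BH on compound p-values valid at level $\alpha$: the correction of [5], or the budget $\alpha k/1.93$.

## 2. Results

The $\frac76$ example shows that rescaling BH must lose a constant factor. Theorems 1 and 2 give exact control with $s_k/(\alpha k)\to1$, using nothing about the null distributions beyond the budget.

**Theorem 1 (step-down: the price is one rank).**

(a) The step-down procedure has $\mathrm{FDR}\le\alpha$ under the budget
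$$s_k=\alpha\max\Big\{k-1,\ \frac{k}{1+\alpha}\Big\}.$$

(b) Under the uncorrected budget $\alpha k$, it has $\mathrm{FDR}\le\alpha+\alpha^2$. If $1/\alpha$ is an integer, there are compound p-values with $\mathrm{FDR}\ge\alpha+\alpha^2\frac{1-\alpha}{1+\alpha}$.

(c) For arbitrary thresholds,
$$\mathrm{FDR}\le\max_k\frac1k\sum_{i\in H_0}\Big(F_i(\tau_k)+\frac{F_i(\tau_k)^2}{(k-1)\vee1}\Big).$$

(d) Fix $\delta\in[0,1)$ and $k_0$, and let $m$ be large enough. Every step-down procedure with $m\tau_k\ge\alpha(k-\delta)$ for all $k\ge k_0$ has $\mathrm{FDR}>\alpha$ for some independent compound p-values.

At $\alpha=0.05$, the budget in (a) is always more than 95% of $\alpha k$, against 52% for $\alpha k/1.93$. Since $F+F^2\le F/(1-F)$, part (c) uniformly improves the non-adaptive step-down procedure of [5].

**Theorem 2 (step-up: the price is a square root).** The step-up procedure has $\mathrm{FDR}\le\alpha$ under either of the following budgets:

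(a) $s_k=(\sqrt{\alpha k}-1)_+^2$;

(b) $s_k=\max\{\alpha k/K,\ \alpha k-b\sqrt{\alpha k}\}$, where $K>1.8$ and $b=2(K-1)/(K-1.8)$.

(c) Conversely, let $c=(1-\alpha)/5$, let $n\ge n_0(\alpha)$ be an integer, and let $m\ge2n^2$. Suppose that $m\tau_k\ge\alpha k-c\sqrt{\alpha k}$ whenever $n\le\alpha k\le3n$. Then the step-up procedure has $\mathrm{FDR}>\alpha$ for some independent compound p-values.

If BH at level $(1-\varepsilon)\alpha$ makes at least $4/(\alpha\varepsilon^2)$ discoveries, then procedure (a) makes all of them. With $K=1.9$, procedure (b) always contains BH at level $\alpha/1.93$, and its budget is still asymptotic to $\alpha k$.

**Theorem 3 (uncorrected Heyse and BH).** Consider the step-up procedure with budget $\alpha k$.

(a) $\mathrm{FDR}\le\alpha\big(1+2E[(\alpha(R\vee1))^{-1/2}]\big)$.

(b) If $F_i(\tau_k)\le\eta\alpha k$ for all $i\in H_0$ and all $k$, where $\eta>0$, then $\mathrm{FDR}\le\alpha(1+3.5\sqrt\eta)$.

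(c) Always $\mathrm{FDR}\le1.8\alpha$. If $1/(2\alpha)$ is an integer, the supremum of the FDR over $m$ and independent compound p-values is at least $(4-e)\alpha>1.28\alpha$.

(d) Under the global null, that supremum is $\alpha+\alpha^2/2+O(\alpha^3)$ as $\alpha\to0$.

For fixed $\alpha$, the square-root rates in (a) and (b) cannot be improved.

By (a), $\limsup\mathrm{FDR}\le\alpha$ along any sequence of models in which $R\to\infty$ in probability.

For Heyse's procedure with valid discrete p-values, let $G=\max_k m\tau_k/(\alpha k)$ be its largest gain over the BH thresholds. Since $F_i(\tau_k)\le\tau_k$, part (b) gives
$$\mathrm{FDR}(\text{Heyse})\le\alpha\big(1+3.5\sqrt{G/m}\big).$$
Thus Heyse's original procedure is asymptotically valid, uniformly over all alternatives, whenever $G=o(m)$.

Below, sums over $i$ run over $H_0$. We write $C_i(k)=\#\{j\ne i:p_j\le\tau_k\}$, and $R_i\ge1$ for the number of rejections when $p_i$ is replaced by 0. Both are independent of $p_i$.

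## 3. Proof of Theorem 1

### Upper bounds

We start from the leave-one-out representation of [5, 6]. The monotone comparison that follows is related to arguments for online FDR control [13].

Let $r_i=\max\{k\ge0:C_i(j)\ge j\text{ for all }1\le j\le k\}$. Then $r_i\le m-1$ and $C_i(r_i+1)=r_i$. So the procedure passes rank $r_i+1$ exactly when $p_i\le\tau_{r_i+1}$, and it then continues as if $p_i$ were 0. Hence:

- if $p_i\le\tau_{r_i+1}$, then $i$ is rejected and $R=R_i$;
- otherwise $i$ is not rejected and $R=r_i$;
- in all cases $r_i+1\le R_i$.

Let $D_i$ be the indicator that $i$ is rejected, and put $a_i=F_i(\tau_{r_i+1})$. Then $E[D_i\mid(p_j)_{j\ne i}]=a_i$, so
$$\mathrm{FDR}=\sum_iE[D_i/R_i]=\sum_iE[a_i/R_i].$$

Put $J=\min(R+1,m)$. We have
$$\frac1{R_i}\le\frac1J+\frac{D_i}{R_i(R_i+1)}.$$
Indeed, if $D_i=0$ then $R_i\ge R+1$. If $D_i=1$, use $\frac1R=\frac1{R+1}+\frac1{R(R+1)}$.

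Multiply by $a_i$ and integrate out $p_i$ in the last term. Since $R_i+1\ge J$,
$$\mathrm{FDR}\le\sum_iE\Big[\frac{a_i}J+\frac{a_i^2}{R_i(R_i+1)}\Big]\le E\Big[\frac1J\sum_ia_i\Big(1+\frac{a_i}{R_i}\Big)\Big].\tag{1}$$
Now $r_i+1\le J$ gives $a_i\le F_i(\tau_J)$, and $R_i\ge(J-1)\vee1$. This proves (c).

If $\mu_k\le\alpha k$ for all $k$, then also $a_i\le\alpha(r_i+1)\le\alpha R_i$. With $a_i\le1$ and the convention $1/0=\infty$, (1) gives
$$\mathrm{FDR}\le\max_k\frac{\mu_k}k\Big(1+\min\Big\{\alpha,\frac1{k-1}\Big\}\Big).$$
This proves (a) and the upper bound in (b).

### Lower bounds

Fix $\ell$ with $\alpha^\ell<\alpha(1-\delta)$. Since $\alpha<1$, there are arbitrarily large $k$ with
$$n:=\lfloor\alpha(k-\delta)\rfloor=\lfloor\alpha(k+1-\delta)\rfloor.$$
Take such a $k$ with $k-n\ge k_0$, and put $q=\alpha(k+1-\delta)-n\in[0,1)$. For $m\ge k+\ell$, take:

- $k-n$ non-nulls equal to 0;
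- $n$ nulls equal to $1/m,\dots,n/m$;
- $\ell$ independent nulls, the $j$th of which equals $\alpha(k+j-\delta)/m$ with probability $q$ (for $j=1$) or $\alpha$ (for $j\ge2$), and equals 1 otherwise;
- all remaining hypotheses null, with value 1.

These are compound p-values. Let $W$ be the length of the initial run of values below 1 in the third group. Then $EW=q(1-\alpha^\ell)/(1-\alpha)$.

For $1\le j\le n$ we have $m\tau_{k-n+j}\ge n-\alpha(n-j)\ge j$. So the procedure passes the first $k$ ranks, and then the next $W$. Since $\mathrm{FDP}=1-(k-n)/R$,
$$\mathrm{FDR}-\alpha\ge E\,\frac{n-\alpha k+(1-\alpha)W}{k+W}=\frac{\alpha(1-\delta)-q\alpha^\ell}{k}+O(k^{-2}).$$
This is positive for large $k$, which proves (d).

The same construction with $\delta=0$, $k=1/\alpha$ and $\ell=1$ has $n=1$ and $q=\alpha$. It gives
$$\mathrm{FDR}\ge\frac{1-\alpha}k+\frac{2\alpha}{k+1}=\alpha+\alpha^2\frac{1-\alpha}{1+\alpha},$$
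which completes (b). ∎

## 4. Step-up procedures: upper bounds

Set $\tau_k=\tau_m$ for $k>m$, and define
$$N_k=\#\{i\in H_0:p_i\le\tau_k\},\qquad Z_k=N_k-\mu_k,\qquad M_k=\max(0,Z_1,\dots,Z_k).$$

Harris's inequality [7] states that a bounded nonincreasing function and a bounded nondecreasing function of independent real variables have nonpositive covariance. We apply it to the null p-values, conditionally on the non-null ones.

### 4.1 A correlation bound

**Lemma 4.** $EM_k^2\le\mu_k$.

*Proof.* We use the recursion of [14, 15]. Let $I_1=[0,\tau_1]$ and $I_j=(\tau_{j-1},\tau_j]$ for $j\ge2$, and put
$$X_j=\sum_i\big(1\{p_i\in I_j\}-P(p_i\in I_j)\big).$$
Define $Y_{k+1}=0$ and $Y_j=(X_j+Y_{j+1})_+$. Then $Y_1=M_k$ and
$$EY_j^2\le EX_j^2+2E[X_jY_{j+1}]+EY_{j+1}^2.$$

The variable $Y_{j+1}$ is a nondecreasing function of the null counts in $I_{j+1},\dots,I_k$. With the other p-values fixed, it therefore takes its minimum value whenever $p_i\in I_j$. So its covariance with $1\{p_i\in I_j\}$ is nonpositive, and $E[X_jY_{j+1}]\le0$.

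By independence, $EX_j^2\le\sum_iP(p_i\in I_j)$. Summing over $j$ proves the lemma. ∎

**Proposition 5.** Let $\rho=R\vee1$. For every integer $k_0\ge0$,
$$E[\mathrm{FDP};\rho>k_0]\le E\bigg[\frac{\mu_\rho}\rho1\{\rho>k_0\}+\sum_{k\ge\max(\rho,k_0+1)}\frac{\sqrt{\mu_k}}{k(k+1)}\bigg].$$

*Proof.* We have $\mathrm{FDP}=N_\rho/\rho$, because $R=0$ forces $N_1=0$. Since $1/\rho=\sum_{k\ge\rho}1/(k(k+1))$,
$$\frac{Z_\rho}\rho1\{\rho>k_0\}\le\sum_{k>k_0}\frac{M_k1\{\rho\le k\}}{k(k+1)}.$$
The variable $M_k$ depends only on the null p-values and is nonincreasing in each. The indicator $1\{\rho\le k\}$ is nondecreasing in each. Harris's inequality and Lemma 4 give
$$E[M_k1\{\rho\le k\}]\le\sqrt{\mu_k}\,P(\rho\le k).$$
Sum over $k$. ∎

The factor $P(\rho\le k)$ is what makes exact control possible. It lets the slack at the stopping rank pay for the fluctuations at all higher ranks.

If $\mu_k\le s(\alpha k)$ for a nondecreasing function $s$, then
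$$\sum_{k\ge r}\frac{\sqrt{\mu_k}}{k(k+1)}\le\alpha\int_{\alpha r}^\infty\frac{\sqrt{s(y)}}{y^2}\,dy.\tag{2}$$
Proposition 5 with $k_0=0$ therefore gives
$$\mathrm{FDR}\le\alpha\,Eh(\alpha\rho),\qquad h(x)=\frac{s(x)}x+\int_x^\infty\frac{\sqrt{s(y)}}{y^2}\,dy.$$

**Proof of Theorems 2(a) and 3(a).** For $s(x)=(\sqrt x-1)_+^2$ and $x\ge1$,
$$h(x)=\Big(1-\frac2{\sqrt x}+\frac1x\Big)+\Big(\frac2{\sqrt x}-\frac1x\Big)=1.$$
For $x<1$, $h(x)=h(1)=1$. This proves Theorem 2(a). For $s(x)=x$ we get $h(x)=1+2/\sqrt x$, which proves Theorem 3(a). ∎

### 4.2 Proof of Theorem 3(b)

Let $T=\min\{m,\lfloor2/(5\eta\alpha)\rfloor\}$. Then $F_i(\tau_k)\le2/5$ for $k\le T$. We split according to whether $R>T$.

**Large $R$.** This part is zero if $T=m$. Otherwise Lemma 4 and the monotonicity of $M_k$ give
$$E\max_{k>T}\frac{M_k^2}{k^2}\le\sum_{k>T}\alpha k\Big(\frac1{k^2}-\frac1{(k+1)^2}\Big)\le\frac{2\alpha}{T+1}\le5\eta\alpha^2.$$
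Hence
$$E[\mathrm{FDP};R>T]\le\alpha P(R>T)+\alpha\sqrt{5\eta}.\tag{3}$$

**Small $R$.** This part is zero if $T=0$, so assume $T\ge1$. For the step-up procedure, $R\le R_i=\max\{k\le m:C_i(k)+1\ge k\}$. Hypothesis $i$ is rejected exactly when $p_i\le\tau_{R_i}$, and then $R=R_i$.

For $1\le\ell\le T$, define
$$U_\ell=\max\{k\le\ell:C(k)+1\ge k\},\qquad U_{\ell,i}=\max\{k\le\ell:C_i(k)+1\ge k\}.$$
Then $1\le U_{\ell,i}\le U_\ell\le\ell$. Put $\Delta_\ell=\sum_i(U_\ell-U_{\ell,i})$.

If $R_i\le T$, then $R\le T$ and $R_i=U_{T,i}$. Therefore
$$E[\mathrm{FDP};R\le T]=\sum_iE\Big[\frac{F_i(\tau_{R_i})}{R_i};R_i\le T\Big]\le E\Big[1\{R\le T\}\sum_i\frac{F_i(\tau_{U_{T,i}})}{U_{T,i}}\Big].$$
For $u\le v$, the hypothesis of the theorem gives
$$\frac{F_i(\tau_u)}u=\frac{F_i(\tau_u)}v+\frac{F_i(\tau_u)}u\cdot\frac{v-u}v\le\frac{F_i(\tau_v)}v+\eta\alpha\frac{v-u}v.$$
Taking $u=U_{T,i}$ and $v=U_T$ and summing over $i$, we obtain
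$$E[\mathrm{FDP};R\le T]\le\alpha P(R\le T)+\eta\alpha\,E[\Delta_T/U_T].\tag{4}$$

We next bound $E\Delta_\ell$. Write $f_i=F_i(\tau_\ell)$. The variable $U_{\ell,i}$ is independent of $p_i$ and equals $U_\ell$ when $p_i>\tau_\ell$. Thus $EU_{\ell,i}=E[U_\ell;p_i>\tau_\ell]/(1-f_i)$, and
$$E\Delta_\ell=\operatorname{Cov}\Big(U_\ell,\sum_i\frac{1\{p_i\le\tau_\ell\}}{1-f_i}\Big)\le\frac\ell2\Big(\sum_i\frac{f_i}{1-f_i}\Big)^{1/2}\le\frac\ell2\sqrt{\frac{5\alpha\ell}3}.$$

If $U_T\le\ell\le T$, then $\Delta_\ell=\Delta_T$. Also $1/U_T=1/T+\sum_{\ell=U_T}^{T-1}1/(\ell(\ell+1))$. Consequently
$$E\frac{\Delta_T}{U_T}\le\frac{E\Delta_T}T+\sum_{\ell<T}\frac{E\Delta_\ell}{\ell(\ell+1)}\le\frac32\sqrt{\frac{5\alpha T}3}\le\sqrt{\frac3{2\eta}}.$$
Add (3) and (4), and use $\sqrt5+\sqrt{3/2}<3.5$. ∎

### 4.3 A local constant-factor bound

The next lemma contains the paper's only numerical optimization. It is used only for Theorem 2(b) and the upper bound in Theorem 3(c). The strategy of a recursion with Poisson comparisons follows [2].

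**Lemma 6.** If $\mu_k\le\gamma k$ for all $k\le k_0$, then $E[\mathrm{FDP};R\le k_0]\le1.8\,\gamma\,P(R\le k_0)$.

*Proof.* We may assume $k_0\le m$ and condition on the non-null p-values. Let $A_k$ count those that are at most $\tau_k$, with $A_0=0$. Define
$$t_j=\max\{0\le k\le k_0:k-A_k\le j\},\qquad B_j=\{R\le k_0,\ V\le j\}.$$

Let $j\ge1$. On $B_j\setminus B_{j-1}$ we have $R-A_R=j$, so $R\le t_j$. Then $C(t_j)\ge A_{t_j}+j\ge t_j$, so $R=t_j$. On this event, therefore, $N_{t_j}\ge j$ and $\mathrm{FDP}\le\gamma j/\mu_{t_j}$. (If $t_j=0$ or $\mu_{t_j}=0$, the event has probability zero and can be ignored.)

The indicator of $B_j$ is nondecreasing in the null p-values. Harris's inequality gives
$$P(B_j)-P(B_{j-1})\le P(N_{t_j}\ge j)\,P(B_j).\tag{5}$$
For $j=1$, (5) and Markov's inequality give $E[\mathrm{FDP};B_1]\le\gamma P(B_1)$.

Now suppose $E[\mathrm{FDP};B_{j-1}]\le\gamma LP(B_{j-1})$. By (5),
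$$\begin{aligned}
\gamma^{-1}E[\mathrm{FDP};B_j]&\le LP(B_j)+(j/\mu_{t_j}-L)\big(P(B_j)-P(B_{j-1})\big)\\
&\le(L+d_j(L))\,P(B_j),
\end{aligned}$$
where
$$d_j(L)=\sup_{\nu>0}(j/\nu-L)_+Q_j(\nu).$$
Here $Q_j(\nu)$ is any upper bound on $P(N\ge j)$ over sums $N$ of independent Bernoulli variables with $EN=\nu$.

For $\nu\le j-1$, Hoeffding [10, Theorem 4] shows that equal success probabilities maximize this tail for a given number of trials. Adding trials of probability zero and passing to the limit, we may take $Q_j(\nu)=P(\mathrm{Pois}(\nu)\ge j)$. For $\nu>j-1$, coupling with a sum of mean $j-1$ allows $Q_j(\nu)=Q_j(j-1)+\nu-(j-1)$.

Starting from $L=1$ and rounding upward gives the following table.

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| input $L$ | 1 | 1.31 | 1.46 | 1.55 | 1.61 | 1.65 | 1.68 | 1.70 | 1.72 |
| maximizer $\nu\approx$ | 1.2 | 1.2 | 1.7 | 2.2 | 2.7 | 3.3 | 3.8 | 4.3 | 4.8 |
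| $d_j(L)\le$ | .310 | .144 | .084 | .053 | .035 | .025 | .018 | .013 | .010 |

On $\nu\le j-1$ the function being maximized is log-concave in $\log\nu$, so it has a single peak. The range $\nu>j-1$ matters only for $j=2,3$, where the maximization is explicit. For instance, $d_2(1)=2(1-e^{-1/2})^2$.

After $j=10$ we have $L=1.73$. Put $\theta_0=1/1.73$ and $\beta=\theta_0e^{1-\theta_0}<0.8815$. For $j\ge11$, write $\nu=\theta j$ with $\theta=\theta_0e^{-x}$ and $x\ge0$. Stirling's bound and a geometric series give
$$Q_j(\nu)\le\frac{(\theta e^{1-\theta})^j}{(1-\theta)\sqrt{2\pi j}}\le\frac{\beta^je^{-(1-\theta_0)jx}}{(1-\theta_0)\sqrt{2\pi j}}.$$
Also $j/\nu-1.73\le xe^x/\theta_0$. Maximizing over $x$,
$$d_j(1.73)\le\frac{\beta^j}{e\,\theta_0(1-\theta_0)\,((1-\theta_0)j-1)\sqrt{2\pi j}}\le0.0125\,\beta^{j-11}\Big(\frac{11}j\Big)^{3/2}.$$
By Cauchy–Schwarz, these terms sum to at most $0.0125\sqrt{6.5/(1-\beta^2)}<0.07$. Since $d_j$ is nonincreasing in $L$, the recursion stays below 1.8. ∎

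Taking $k_0=m$ proves the upper bound in Theorem 3(c).

**Proof of Theorem 2(b).** The two branches of $s(x)=\max\{x/K,\,x-b\sqrt x\}$ meet at $\sqrt{x_0}=2K/(K-1.8)$. Let $k_0=\lfloor x_0/\alpha\rfloor$. Add the bounds of Lemma 6 (with $\gamma=\alpha/K$) and Proposition 5, and use (2) with $s(y)\le y$:
$$\frac{\mathrm{FDR}}\alpha\le\Big(\frac{1.8}K+\frac2{\sqrt{x_0}}\Big)P(\rho\le k_0)+E\Big[1-\frac{b-2}{\sqrt{\alpha\rho}};\ \rho>k_0\Big].$$
The first coefficient equals 1, and $b\ge2$. So the right side is at most 1. ∎

## 5. Step-up procedures: lower bounds

### 5.1 The square root is necessary

We prove Theorem 2(c). Suppose the procedure is valid for all independent compound p-values. Then $\tau_m<1$, as one sees by taking every hypothesis null with $p_i=1$.

For $x\in\{n,2n\}$, let $\kappa_x=\min\{k:m\tau_k\ge x\}$. Then
$$x\le\alpha\kappa_x\le x+c\sqrt x+O(1).\tag{6}$$
The upper bound follows from the hypothesis on the thresholds. For the lower bound, take $x$ nulls at $x/m$, $(\kappa_x-x)_+$ non-nulls at 0, and all other values at 1. The FDP is then $x/\max(\kappa_x,x)$, which must be at most $\alpha$.

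Now take:

- $n$ nulls at $n/m$ and $\kappa_n-n$ non-nulls at 0;
- $n^2$ independent nulls, each equal to $2n/m$ with probability $1/n$ and to 1 otherwise;
- $\kappa_{2n}-\kappa_n-n$ non-nulls at $2n/m$;
- all remaining values at 1.

By (6) this is possible for large $n$, and these are compound p-values. The number of values at most $2n/m$ is $\kappa_{2n}+Z$, where $Z=\mathrm{Bin}(n^2,1/n)-n$.

If $Z<0$, exactly the first group is rejected, and $\mathrm{FDP}=n/\kappa_n$. If $Z\ge0$, then
$$\mathrm{FDP}=\frac{2n+Z}{\kappa_{2n}+Z}\ge\frac{2n}{\kappa_{2n}}+(1-\alpha)\Big(\frac Z{\kappa_{2n}}-\frac{Z^2}{\kappa_{2n}^2}\Big).$$
We have $EZ^2\le n$. The central limit theorem then gives $P(Z\ge0)\to\frac12$ and $EZ_+\sim\sqrt{n/(2\pi)}$. Using (6),
$$\frac{\mathrm{FDR}}\alpha\ge1+\frac1{\sqrt n}\Big(\frac{1-\alpha}{2\sqrt{2\pi}}-\frac{1+2^{-1/2}}2\,c+o(1)\Big).\tag{7}$$
For $c=(1-\alpha)/5$ the bracket is eventually positive. This contradicts validity. ∎

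For BH itself, (6) and (7) hold with $c=0$. In this example $\alpha R\ge n$, and the hypothesis of Theorem 3(b) holds with $\eta=1/n$. So the rates in Theorem 3(a) and (b) are optimal.

### 5.2 The constant $4-e$

Let $\alpha=1/(2d)$ with $d$ an integer. Take one null at $1/m$ and $2d-1$ non-nulls at 0. For each $j=1,\dots,\ell$, add $d-1$ non-nulls at $u_j=(1+j/2)/m$. For each such $j$, also add $n$ independent nulls that equal $u_j$ with probability $1/(2n)$ and 1 otherwise. Here $m$ is the total number of hypotheses. These are compound p-values.

Let $S_j$ count the random nulls that are at most $u_j$, with $S_0=0$ and $u_0=1/m$. The total number of values at most $u_j$ is $d(j+2)+S_j-j$. So BH rejects exactly the values up to $u_W$, where $W=\max\{j\le\ell:S_j\ge j\}$. Hence
$$\mathrm{FDP}\ge\frac{W+1}{d(W+2)}=\alpha\Big(2-\frac2{W+2}\Big).$$

Let $n\to\infty$ and then $\ell\to\infty$. In the limit, $S$ is a random walk with $\mathrm{Pois}(1/2)$ steps, $W$ is finite, and $S_W=W$. By the Markov property, $P(W=j)$ is proportional to
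$$P(S_j=j)=\frac{j^jz^j}{j!},\qquad z=\tfrac12e^{-1/2}.$$
The Lagrange inversion identity $\sum_{j\ge0}j^j(te^{-t})^j/j!=1/(1-t)$, valid for $0\le t<1$, shows that the constant of proportionality is $\frac12$. Substituting $u=te^{-t}$,
$$E\frac2{W+2}=z^{-2}\int_0^zu\sum_{j\ge0}\frac{j^ju^j}{j!}\,du=4e\int_0^{1/2}te^{-2t}\,dt=e-2.$$
So the supremum of the FDR is at least $(4-e)\alpha$. This completes Theorem 3(c). ∎

### 5.3 The global null

Under the global null, a rejection requires $N_1\ge1$, or $N_2-N_1\ge2$, or $N_j\ge j$ for some $j\ge3$. A sum $N$ of independent Bernoulli variables satisfies $P(N\ge j)\le(EN)^j/j!$. For small $\alpha$, since $\mu_1\le\alpha$,
$$\mathrm{FDR}\le\mu_1+\frac{(2\alpha-\mu_1)^2}2+\sum_{j\ge3}(e\alpha)^j\le\alpha+\frac{\alpha^2}2+O(\alpha^3).$$

Conversely, let $p_1=\alpha/m$ with probability $\alpha$. Independently, let each other $p_i$ equal $2\alpha/m$ with probability $\alpha/(m-1)$. All values are 1 otherwise. These are compound p-values, and as $m\to\infty$ the FDR tends to
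$$\alpha+(1-\alpha)P(\mathrm{Pois}(\alpha)\ge2)=\alpha+\frac{\alpha^2}2+O(\alpha^3).$$
This proves Theorem 3(d). ∎

## 6. Scope

The lower bounds concern deterministic step-up and step-down procedures that must be valid for all independent compound p-values. Knowing the individual null distributions can permit more, and we do not claim to dominate the adaptive procedures of [5].

Independence cannot simply be replaced by positive regression dependence, under which BH on compound p-values can inflate the FDR by a factor of order $\log m$ [2].

Two constants remain undetermined. The worst-case inflation of uncorrected BH lies in $[4-e,\,1.8]$. The optimal coefficient of $\sqrt{\alpha k}$ in the step-up correction lies in $[(1-\alpha)/5,\,2]$.
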